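\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The height exponent for products of conjugates]{On the height exponent for products of algebraic integer conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an algebraic integer of degree $d>3k$ and height $H$, not a root of unity, with conjugates $|\alpha_0|\geq\cdots\geq|\alpha_{d-1}|$. Albayrak, Ghosh, Knapp, and Nguyen proved that $|\alpha_0||\alpha_1|^{c_1}\cdots|\alpha_k|^{c_k}-1\gg_d H^{-e}$ for all $(c_1,\ldots,c_k)$ in a natural polytope, with an exponent $e$ of order between $d^2$ and $d^3$. We prove that one can take $e=O(k)$ for all $d>3k$, and $e=4+\epsilon$ once $d$ is large in terms of $k$ and $\epsilon$. The second result is optimal within a factor of two: for odd $d$, the inequality fails with $e=2$.
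\end{abstract}

\maketitle

\section{Introduction}
In \cite{AGKN}, Albayrak, Ghosh, Knapp, and Nguyen study a family of inequalities suggested by work of Bugeaud and Nguyen \cite{BN} on rational approximation to algebraic numbers. Given an algebraic integer $\alpha$ of degree $d$, order its conjugates so that $|\alpha_0|\geq\cdots\geq|\alpha_{d-1}|$, and let $H$ be the largest modulus of a coefficient of its minimal polynomial. For $0<k<d$, the set $E_{k,d}$ consists of those $(c_1,\ldots,c_k)\in\R_{\geq0}^k$ for which $|\alpha_0||\alpha_1|^{c_1}\cdots|\alpha_k|^{c_k}\geq1$ holds for all such $\alpha$. Theorems 1.4 and 1.6 of \cite{AGKN} say the following.

\begin{theorem}[Albayrak, Ghosh, Knapp, Nguyen]\label{thm:AGKN}
The set $E_{k,d}$ is a polytope. Its vertices are the origin and, for each non-empty $J=\{j_1<\cdots<j_s\}\subseteq\{1,\ldots,k\}$, the point with $c_{j_\ell}=(j_{\ell+1}-j_\ell)/j_1$, where $j_{s+1}=d$, and $c_j=0$ for $j\notin J$.

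Suppose that $d>3k$, and put
\[\mathcal E=\max\left\{2(d-1)(d-2),\ \frac{(d-1)(d-2)(d-3)}{2\lceil(\lceil d/3\rceil-k)/2\rceil}\right\}.\]
Then for $e=\mathcal E-1/(k(d-1))$ there is $C>0$ such that
\begin{equation}\label{eq:main}
|\alpha_0||\alpha_1|^{c_1}\cdots|\alpha_k|^{c_k}>1+CH^{-e}
\end{equation}
for all $(c_1,\ldots,c_k)\in E_{k,d}$ and all algebraic integers $\alpha$ of degree $d$ other than roots of unity.
\end{theorem}

No such inequality holds when $d=3k$ \cite[Remark 1.8]{AGKN}. The exponent $\mathcal E$ has order $d^2$ for $d\geq4k$ and order $d^3$ for $d=3k+1$, and the authors expect the truth to be much smaller. We know of no later improvement. Our subject is the best exponent.

\begin{definition}
For $d>3k$, let $e(k,d)$ be the infimum of the numbers $e\geq0$ for which the conclusion \eqref{eq:main} of Theorem~\ref{thm:AGKN} holds with some $C=C(d,e)>0$.
\end{definition}

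Our first result removes the degree from the exponent, in the whole range $d>3k$.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C_0$ such that, whenever $d>3k$,
\[e(k,d)\leq\min\left\{C_0k,\ \frac{2d^4}{(d-k)^2(d-3k)}\right\}.\]
\end{theorem}

\begin{remark}
The proof, which we have not optimized, gives $C_0=4\cdot10^9$. The second bound is meant for moderate degrees. It is already $O(\mathcal E/d)$ uniformly in $k$, although Theorem~\ref{thm:AGKN} remains better for a few small pairs such as $(k,d)=(1,4)$.
\end{remark}

Our second result shows that in large degree the dependence on $k$ disappears too.

\begin{theorem}\label{thm:four}
For every $k\geq1$ we have $\limsup_{d\to\infty}e(k,d)\leq4$. That is, for $\epsilon>0$ and $d\geq d_0(k,\epsilon)$, inequality \eqref{eq:main} holds with $e=4+\epsilon$.
\end{theorem}

The trinomials in \cite[Remark 2.4]{AGKN} show that $e(k,d)\geq1$. Other families do better.

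\begin{proposition}\label{prop:lower}
Let $d>3k$. Then $e(k,d)\geq d/(d-1)$, and $e(k,d)\geq2d/(d-1)$ if $d$ is odd. Moreover, $e(1,5)\geq15/4$.
\end{proposition}

\begin{remark}
Thus $2\leq\limsup_{d\to\infty}e(k,d)\leq4$ for every $k$. We do not determine this number, and we do not know whether $e(k,d)$ stays bounded when $k$ and $d$ grow together. The proof of Theorem~\ref{thm:four} uses compactness and gives no value for $d_0(k,\epsilon)$.
\end{remark}

As in \cite{AGKN}, the task is to show that the $d-k$ smallest conjugates of a unit cannot be very close to one circle $|z|=\rho$. That paper adapts the absolute root separation method of Bugeaud, Dujella, Fang, Pejkovi\'c, and Salvy \cite{BDFPS}; for conjugates lying exactly on two circles, see Dubickas and Smyth \cite{DS}. We work mainly with coefficients instead of roots. Inversion in the circle nearly fixes $d-k$ conjugates, which gives an approximate identity
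\[V(z)F(z)\approx U(z)B(\rho^2z).\]
Here $\pm B$ is the minimal polynomial, $F$ is its reciprocal, and $U,V$ have degree $k$. When $d/k$ is large, the first coefficients of $B$ are tiny compared with $H$, and the leading coefficients of $U$ and $V$ have sizes about $H$ and $1/H$. We construct integer multipliers which create gaps in the coefficients of $F$ and $B$, and we compare the two sides at the edge of a gap.

Section~\ref{sec:aux} contains the reduction to units, the approximate identity, the examples for Proposition~\ref{prop:lower}, and a construction of gaps in two variables. Theorems~\ref{thm:uniform} and~\ref{thm:four} are then proved, independently of each other, in Sections~\ref{sec:uniform} and~\ref{sec:four}.

\section{Auxiliary Results}\label{sec:aux}

\begin{notation}
We assume $d>3k$ and write
\[n=d-k,\qquad \rho=|\alpha_{d-1}|,\qquad\tau=\rho^2,\qquad\delta=\log|\alpha_k/\alpha_{d-1}|.\]
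Implied constants depend only on $d$ unless we say otherwise. For a polynomial or series $P$, the coefficient of $z^i$ is $P[i]$, and similarly in two variables. For a polynomial, $\|P\|$ is the largest modulus of a coefficient, $\lc P$ is the leading coefficient, and $M(P)$ is the Mahler measure. In bounded degree, $\|P\|\asymp M(P)$ and $\|PQ\|\asymp\|P\|\|Q\|$. The absolute logarithmic Weil height is denoted by $h$.
\end{notation}

We use two standard facts (see \cite[Chapters 1, 2]{BG}). By Siegel's lemma, a homogeneous linear system of rank at most $r$ in $m>r$ unknowns, with integer coefficients bounded by $X\geq1$, has a non-zero integer solution bounded by $(mX)^{r/(m-r)}$. By Liouville's inequality, a finite Galois-stable multiset $S$ of algebraic numbers satisfies
\begin{equation}\label{eq:Liouville}
\sum_{\gamma\in S,\ \gamma\neq0}\log^+\frac1{|\gamma|}\leq\sum_{\gamma\in S}h(\gamma).
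\end{equation}

\subsection{Conjugates Near a Circle}
The first lemma is essentially the reduction made in \cite[Section 4]{AGKN}.

\begin{lemma}\label{lem:reduction}
The number $e(k,d)$ is the infimum of those $e\geq0$ such that $\delta\geq H^{-e}$ for all units of degree $d$ and sufficiently large height.
\end{lemma}
\begin{proof}
Let $\Theta$ be the minimum over $E_{k,d}$ of the logarithm of the left side of \eqref{eq:main}. It is attained at a vertex. At the vertex given by $J$, this logarithm equals $j_1^{-1}\sum_{i=0}^{d-1}\log|\alpha_{j(i)}|$, where $j(i)$ is the largest element of $J\cup\{0\}$ not exceeding $i$, and $j_1=d$ if $J=\emptyset$. Since $j(i)\leq\min(i,k)$, and since we may take $J=\{1,\ldots,k\}$, we get
\[(\log|\Nm\alpha|+\delta)/d\leq\Theta\leq\log|\Nm\alpha|+d\delta.\]
So $\Theta\gg1$ for non-units and $\Theta\asymp\delta$ for units. Finitely many $\alpha$ may be ignored, because $\Theta>0$ by Theorem~\ref{thm:AGKN}.
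\end{proof}

For a unit $\alpha$, define
\begin{align*}
F(z)&=\prod_{i<d}(1-\alpha_iz),& B(z)&=\prod_{i<d}(1-z/\alpha_i),\\
U(z)&=\prod_{i<k}(1-\alpha_iz),& V(z)&=\prod_{i<k}(1-\tau z/\overline{\alpha_i}).
\end{align*}
Then $F,B\in\Z[z]$ and $\|F\|=\|B\|=H$.

\begin{lemma}\label{lem:identity}
If $\alpha$ is a unit and $\delta\leq1$, then
\begin{equation}\label{eq:identity}
\|V(z)F(z)-U(z)B(\tau z)\|\ll\delta H.
\end{equation}
Moreover, $\rho^{-n}\ll H\ll\rho^{-d}$, $|B[i]|\ll\rho^{-i}$, $|\lc U|\asymp\rho^{-n}$, and $|\lc V|\asymp\rho^{n+2k}$.
\end{lemma}
\begin{proof}
We have $\rho\leq1$, $|\alpha_i|\asymp\rho$ for $i\geq k$, $\prod|\alpha_i|=1$, and $H\asymp\prod\max(1,|\alpha_i|^{-1})$. The last four estimates follow. Write $F=UG$ and $B(\tau z)=VG^*$, where
\[G=\prod_{i\geq k}(1-\alpha_iz),\qquad G^*=\prod_{i\geq k}(1-\tau z/\overline{\alpha_i}).\]
For $i\geq k$ we have $\tau/\overline{\alpha_i}=\alpha_i\rho^2/|\alpha_i|^2=\alpha_i+O(\delta)$, so $\|G-G^*\|\ll\delta$. The polynomial in \eqref{eq:identity} is $UV(G-G^*)$, where $\|U\|\ll H$ and $\|V\|\ll1$.
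\end{proof}

\subsection{Some Examples}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $g\in\Z[y]$ be monic of degree $d-1$, with simple roots, all on the unit circle. Put $\varphi(y)=yg(y)$. For a large integer $R$, consider $f(x)=R^d\varphi(x/R)+1$, a monic integer polynomial of height $H\asymp R^{d-1}$. Let $\epsilon=R^{-d}$. Each root $\zeta$ of $g$ gives a root $Ry_\zeta(\epsilon)$ of $f$, where $y_\zeta$ is the analytic solution of $\varphi(y)=-\epsilon$ with $y_\zeta(0)=\zeta$. We have
\[\log|y_\zeta(\epsilon)|=-\epsilon\operatorname{Re}\frac1{\zeta\varphi'(\zeta)}+O(\epsilon^2).\]
Since $f(0)=1$ and $d-1$ roots lie outside the unit circle, $f$ is irreducible. If $\alpha$ is the inverse of a root, then $\delta$ is at most the largest difference between the numbers $\log|y_\zeta(\epsilon)|$.

The choice $g=y^{d-1}-1$ gives $\delta\ll\epsilon$. For odd $d$, take $g=(y^{d+1}-1)/(y^2-1)$. Then $\zeta\varphi'(\zeta)=(d+1)/(\zeta-\overline\zeta)$ is purely imaginary, so $\delta\ll\epsilon^2$. If $d=5$, the roots of this $g$ are $\pm\zeta,\pm\overline\zeta$, and $y_{-\zeta}(\epsilon)=-y_\zeta(-\epsilon)$ because $\varphi$ is odd. Hence the four terms in $\epsilon^2$ agree, and $\delta\ll\epsilon^3$. Now apply Lemma~\ref{lem:reduction}.
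\end{proof}

\subsection{Gaps in Two Variables}
Multiplication by a homogeneous polynomial commutes, up to a scalar, with the substitution $(x,y)\mapsto(\tau x,\tau y)$. The next result will therefore give us gaps without any knowledge of $\tau$. Its proof adapts the idea, due to Boyle and Lind \cite{BL}, of enlarging a nearly flat convex region by means of deterministic half-planes; see also \cite{DMP}.

\begin{proposition}\label{prop:edge}
Let $K$ be a field and let $B\in K[[z]]$ with $B[0]\neq0$. There is $\mu\in\R^2$ with $\mu_1+\mu_2>0$ and the following property. For every $L$, there is a homogeneous $\lambda\in K[x^{\pm1},y^{\pm1}]$ such that $\phi=\lambda B(x)B(y)$ satisfies $\phi[0]\neq0$, and $\phi[p]=0$ for all $p\in\Z^2$ with $|p|\leq L$ and $\mu\cdot p>0$.
\end{proposition}
\begin{proof}
Suppose not. For $q\in\Z^2$ put $s(q)=q_1+q_2$ and $r(q)=q_1-q_2$, and let $\ell_q$ be the linear form $\lambda\mapsto(\lambda B(x)B(y))[q]$ on $K[(y/x)^{\pm1}]$. For $\kappa\in\R$, the failure of $\mu=(1+\kappa,1-\kappa)$ gives a finite set $T_\kappa\subset\Z^2$, on which $s+\kappa r>0$, such that
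\begin{equation}\label{eq:span}
\ell_q\in\operatorname{span}\{\ell_{q+p}:p\in T_\kappa\}\quad\text{for all }q\in\Z^2.
\end{equation}
Let $L_0$ bound $|s|$ and $|r|$ on $T_0$.

Fix $A\geq1$. By compactness there are $c>0$ and finitely many of the sets $T_\kappa$ such that, for each $\kappa'\in[-A,A]$, we have $s+\kappa'r\geq c$ on one of them. Let the integer $L_1$ bound $|s|$ and $|r|$ on these sets. Choose $Y>AL_1^2/c$, and put
\[g(q)=s(q)-A\sqrt{r(q)^2+Y^2}.\]
The function $A\sqrt{r^2+Y^2}$ has first derivative in $[-A,A]$ and second derivative in $[0,A/Y]$. By Taylor's formula and \eqref{eq:span}, every $\ell_q$ is thus a combination of forms $\ell_{q'}$ with $g(q')>g(q)$ and $s(q')\leq s(q)+L_1$.

Let $\mathcal D=\{q:g(q)\geq-A\sqrt{1+Y^2}\}$. On $\mathcal D$ we have $|r|\leq s/A+Y+1$, so $\mathcal D_X=\mathcal D\cap\{s\leq X\}$ is finite for every positive integer $X$. By downward induction on $g$, the forms indexed by $\mathcal D_X$ lie in the span of those indexed by $\mathcal D\cap\{X<s\leq X+L_1\}$. Applying \eqref{eq:span} with $\kappa=0$ at most $L_1$ times, we put them in the span of the $\ell_q$ with
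\[X+L_1<s(q)\leq X+L_1+L_0,\qquad|r(q)|\leq X/A+O(1),\]
where $O(1)$ is independent of $X$. So their rank is at most $2L_0X/A+O(1)$.

On the other hand, let $0\leq i\leq X$ and $B[i]\neq0$. The point $q=(\lceil i/2\rceil,\lfloor i/2\rfloor)$ lies in $\mathcal D_X$, and the largest $j$ with $\ell_q((y/x)^j)=B[q_1+j]B[q_2-j]\neq0$ is $\lfloor i/2\rfloor$. Forms with distinct values of $\lfloor i/2\rfloor$ are therefore independent. Hence $\{i:B[i]\neq0\}$ has upper density at most $4L_0/A$. As $A$ is arbitrary, the density is zero, so for every $L$ some non-zero $B[i]$ is followed by $L$ zero coefficients. But then $\mu=(1,0)$ has the required property, with $\lambda=x^{-i}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}
In this section $\alpha$ is a unit, $\delta\leq1$, and $H$ is large in terms of $d$. By Lemma~\ref{lem:identity}, $\rho$ is small, so that $|\alpha_k|\leq|\alpha_k|^2/\rho<1$. We call $\alpha_k,\ldots,\alpha_{d-1}$ the \emph{small} conjugates and the other $k$ the \emph{large} ones.

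For an algebraic number $t$, let $X_t$ be the set of conjugates $\beta$ of $\alpha$ such that $t/\beta$ is also a conjugate. The size of $X_t$ is unchanged when $t$ is replaced by a conjugate. If $X_t\neq\emptyset$, then $t$ is a unit, so it has a conjugate $t'$ with $|t'|\geq1$. Every orbit of the involution $\beta\mapsto t'/\beta$ of $X_{t'}$ contains an element of modulus at least $1$. Hence
\begin{equation}\label{eq:Xt}
|X_t|/2\leq\#\{i:|\alpha_i|\geq1\}\leq k.
\end{equation}
Since $\beta\in X_{|\beta|^2}$, \emph{at most $2k$ conjugates have the same modulus}; compare \cite[Lemma 4.1]{AGKN}.

\begin{proposition}\label{prop:linear}
We have $e(k,d)\leq\min\{675d,\ 2d^4/(n^2(d-3k))\}$.
\end{proposition}
\begin{proof}
We have $\log^+|\alpha_a/\alpha_b|\leq\log(|\alpha_a|/\rho)$. Averaging over the Galois group gives $h(\alpha_a/\alpha_b)\leq\log(1/\rho)$. Therefore
\begin{equation}\label{eq:height}
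h\left(\frac{\alpha_a\alpha_b}{\alpha_{a'}\alpha_{b'}}-1\right)\leq\frac2n\log H+O(1).
\end{equation}
Let $r_0$ be the largest number of small conjugates of equal modulus. At least $n(n-r_0)$ of the $d^4$ numbers in \eqref{eq:height} have the form $|\alpha_a/\alpha_{a'}|^2-1\neq0$ with $a,a'\geq k$, and these are $O(\delta)$. By \eqref{eq:Liouville},
\[\log(1/\delta)\leq\frac{2d^4}{n^2(n-r_0)}\log H+O(1).\]
As $r_0\leq2k$, this proves the second bound. As $d<1.5n$, it also gives $\delta\gg H^{-675d}$ when $r_0\leq0.99n$.

Suppose now that $r_0>0.99n$. Let $t$ be the square of the modulus in question, and let $r=|X_t|$. Then $0.99n<r\leq2k<n$. Call two numbers \emph{equivalent} if their ratio is a root of unity.

\textbf{Claim:} The conjugates of $t$ form at most five equivalence classes.

Let $t',t''$ be inequivalent conjugates of $t$, and let $Y=X_{t'}\cap X_{t''}$. If $\beta$, $t'/\beta$, and $t''/\beta$ all lie in $Y$, then $\beta$, $\beta t'/t''$, and $\beta t''/t'$ are conjugates of $\alpha$. Their logarithmic embeddings, taken in a Galois closure, have equal Euclidean length, and the first is the midpoint of the other two. So the three vectors coincide, and $t'/t''$ is a root of unity by Kronecker's theorem. This is excluded. Hence $|Y|\leq2(r-|Y|)$, that is,
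\begin{equation}\label{eq:overlap}
|X_{t'}\cap X_{t''}|\leq2r/3.
\end{equation}

If $|t'|\leq|\alpha_k|^2$, then $X_{t'}$ lies in the open unit disc, which contains at most $d-r/2\leq1.005n$ conjugates by \eqref{eq:Xt}. Two such sets share at least $2r-1.005n>2r/3$ elements. So these $t'$ form a single class.

If $|t'|>|\alpha_k|^2$, then $X_{t'}$ contains between $r/2$ and $k$ large conjugates, and hence between $0.49n$ and $0.5n$ small ones. Two such sets share at least $r-k$ large conjugates. If they come from inequivalent numbers, then by \eqref{eq:overlap} they share at most $k-r/3\leq0.17n$ small ones. If these $t'$ meet $w$ classes, the Cauchy--Schwarz inequality gives $(0.49w)^2\leq0.5w+0.17w(w-1)$, so $w\leq4$. This proves the claim.

Let $m$ be the common size of the equivalence classes of conjugates of $\alpha$. By the claim, each conjugate of $\alpha$ lies in $X_{t'}$ for at most $5m$ conjugates $t'$ of $t$. Thus $\deg t\leq5md/r\leq8m$. Apply \eqref{eq:Liouville} and \eqref{eq:height} to the at most $8md^2$ numbers $\alpha_a\alpha_b/t'-1$. Some small conjugate $\beta$ has $|\beta|^2\neq t$, and its class supplies $m$ of these numbers that are non-zero and $O(\delta)$. We obtain $\log(1/\delta)\leq24d\log H+O(1)$.
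\end{proof}

Proposition~\ref{prop:linear} proves the theorem when $n<6000k$. For the rest of the section we assume that
\[n\geq6000k,\qquad\delta\leq H^{-4},\]
and $L$ denotes an integer with $2k\leq L\leq n/3000$. By Lemma~\ref{lem:identity},
\begin{equation}\label{eq:sizes}
\rho^{-30L}\ll H^{0.01},\qquad|\lc U|\gg H^{0.99},\qquad H^{-1.01}\ll|\lc V|\ll H^{-1}.
\end{equation}

\begin{lemma}\label{lem:rank}
The matrix $(B[i-l])$, where $4L\leq i<30L$ and $0\leq l<2L$, has rank $2L$.
\end{lemma}
\begin{proof}
Otherwise some $\lambda_0\neq0$ of degree less than $2L$ has $(\lambda_0B)[i]=0$ for $4L\leq i<30L$. The system
\[(\lambda B)[i]=0\quad(6L\leq i<30L),\qquad\deg\lambda<4L,\]
then has the solutions $z^j\lambda_0$ for $0\leq j<2L$, so its rank is at most $2L$. By Siegel's lemma it has a solution $0\neq\lambda\in\Z[z]$ with $\|\lambda\|\ll\rho^{-30L}\ll H^{0.01}$. Siegel's lemma also gives $0\neq Q\in\Z[z]$ with $\deg Q<20L$, $\|Q\|\ll H^{1/3}$, and $(QF)[i]=0$ for $25L\leq i<30L$. Thus
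\[\lambda B\equiv\Lambda,\qquad QF\equiv\Gamma\pmod{z^{30L}}\]
for non-zero $\Lambda,\Gamma\in\Z[z]$ with $\deg\Lambda<6L$, $\deg\Gamma<25L$, and $\|\Gamma\|\ll H^{4/3}$.

Multiplying \eqref{eq:identity} by $Q(z)\lambda(\tau z)$, we get
\[\|V(z)\lambda(\tau z)\Gamma(z)-U(z)Q(z)\Lambda(\tau z)\|\ll H^{-2},\]
since both products have degree less than $30L$. By \eqref{eq:sizes}, the leading coefficient of the first product is $\gg H^{-1.02}$ and $\ll H^{0.35}$ in modulus, while that of the second is $\gg H^{0.98}$. Whether or not the degrees agree, the difference has a coefficient $\gg H^{-1.02}$, a contradiction.
\end{proof}

Let $\mathcal M_L(t)$ be the $30L\times2L$ matrix over $\Z[t]$ of the map
\[(P_1,P_2)\longmapsto P_1(z)F(z)-P_2(z)B(tz)\bmod z^{30L},\qquad\deg P_1,\deg P_2<L.\]
We will use the following consequence of Hadamard's inequality. If a $2L\times2L$ matrix has norm $O(H)$, and norm $O(\eta H)$ on a subspace of dimension $j$, then its determinant is $O(\eta^jH^{2L})$. At a finite place, the same holds without implied constants.

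\begin{lemma}\label{lem:height}
If $\xi\neq0$ is algebraic and $\mathcal M_L(\xi)$ has rank less than $2L$, then $h(\xi)\leq3(\log H)/L$.
\end{lemma}
\begin{proof}
Let $\Delta\in\Z$ be a non-zero maximal minor of the matrix in Lemma~\ref{lem:rank}, and put $u=1/\xi$. Substituting $uz$ for $z$ in a kernel vector, we find $P_1$ and $P_2\neq0$ over $\Q(\xi)$, of degree less than $L$, with $P_2B\equiv P_1F(uz)\pmod{z^{30L}}$.

Let $v$ be a place of $\Q(\xi)$ with $|u|_v<1$, where $|\cdot|_v$ extends a standard absolute value of $\Q$. Over the completion, the polynomials $\lambda=qP_2$ with $\deg q<L$ form a space of dimension $L$. Each satisfies $\lambda B\equiv\lambda'F(uz)$ with $\deg\lambda'<2L$.

If $v$ is finite, then $\lambda'\equiv\lambda B/F(uz)$ gives $\|\lambda'\|_v\leq\|\lambda\|_v$. So $|(\lambda B)[i]|_v\leq|u|_v^L\|\lambda\|_v$ for $4L\leq i<30L$, and $|\Delta|_v\leq|u|_v^{L^2}$.

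If $v$ is infinite, regard $u$ as a complex number and write $F=UG$. Then $\lambda B\equiv\lambda''G(uz)$ with $\deg\lambda''<3L$. The first $30L$ coefficients of $G$ and $1/G$ are $O(1)$, so $\|\lambda''\|\ll H\|\lambda\|$. Hence $|(\lambda B)[i]|\ll H|u|_v^L\|\lambda\|$ for $4L\leq i<30L$, and $|\Delta|_v\ll H^{2L}|u|_v^{L^2}$.

At the remaining places we use $|\Delta|_v\leq1$ or $|\Delta|_v\ll H^{2L}$. The product formula yields $L^2h(\xi)\leq2L\log H+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $A=60000$. It remains to rule out $\delta\leq H^{-A^2k}$ for large $H$, so assume this inequality. For $0\neq P\in\Z[t]$ put
\[\nu(P)=\sum_{P(\xi')=0}\log^+\frac1{\max(\delta,|\xi'-\tau|)},\qquad s(P)=\deg P\cdot\log H+k\log M(P),\]
counting roots with multiplicity. The box principle gives $P\neq0$ with $\deg P\leq Ak$, $\|P\|\leq H^A$, and $|P(\tau)|\ll H^{-A^2k}$. Whether or not a root lies within $\delta$ of $\tau$, we have $\nu(P)\geq A^2k\log H-O(1)$. Also $s(P)\leq2Ak\log H+O(1)$. Both $\nu$ and $s$ are additive over factors. So, as in Gelfond's criterion, some non-constant irreducible factor satisfies $\nu\geq As/3$. From now on $\nu$ refers to this factor, $D$ is its degree, and $\xi$ is one of its roots. Then
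\begin{equation}\label{eq:nu}
\nu/D\geq20000\,(\log H+kh(\xi)).
\end{equation}
In particular $\xi\neq0$, because $\tau\geq1/H$.

Suppose that a maximal minor $\Delta(t)$ of $\mathcal M_L(t)$ does not vanish at $\xi$. We have $\deg\Delta\leq30L^2$ and $\|\Delta\|\ll H^{2L}$, so
\[h(\Delta(\xi))\leq2L\log H+30L^2h(\xi)+O(1).\]
Let $\xi'$ be a conjugate of $\xi$ with $\eta=\max(\delta,|\xi'-\tau|)\leq1$. By \eqref{eq:identity}, $\mathcal M_L(\xi')$ has norm $O(\eta H)$ on the space of pairs $(qV,qU)$ with $\deg q<L-k$. Hence $|\Delta(\xi')|\ll\eta^{L/2}H^{2L}$. Now \eqref{eq:Liouville} gives
\[\nu/D\leq8\log H+60Lh(\xi)+O(1).\]
This contradicts \eqref{eq:nu} if $L=2k$, and also if $h(\xi)\leq6(\log H)/L$. In either case, then, all maximal minors vanish at $\xi$, and $h(\xi)\leq3(\log H)/L$ by Lemma~\ref{lem:height}. We apply this successively to $L=2k,4k,8k,\ldots$, as long as $L\leq n/3000$, and conclude that
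\[h(\xi)\leq18000(\log H)/n.\]

Finally, apply \eqref{eq:Liouville} to the $Dd^2$ numbers $\xi'-\alpha_a\alpha_b$, where $\xi'$ runs over the conjugates of $\xi$. Their heights are at most $18002(\log H)/n+O(1)$. For each $\xi'$, at least $n-2k$ small conjugates $\beta$ satisfy
\[0<\bigl|\xi'-|\beta|^2\bigr|\ll\max(\delta,|\xi'-\tau|).\]
Therefore
\[\frac\nu D\leq\frac{18002\,d^2}{n(n-2k)}\log H+O(1)\leq19000\log H,\]
contrary to \eqref{eq:nu}. So $e(k,d)\leq A^2k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}
Fix $k$, and suppose that $e(k,d)>N>4$ for some $N$ and infinitely many $d$. By Lemma~\ref{lem:reduction} there is a sequence of units, of degrees $d_m\to\infty$ and heights $H_m\to\infty$, with $\delta\leq H_m^{-N}$. We take $H_m$ so large that the implied constants in Lemma~\ref{lem:identity} are $H_m^{o(1)}$.

We pass to the limit in Robinson's field of asymptotic numbers (see \cite{LR}). Fix a non-principal ultrafilter on the indices $m$; limits and ``almost all'' refer to it. For a complex sequence $a=(a_m)$ put
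\[\omega(a)=\lim\frac{\log|a_m|}{\log H_m}.\]
Let $\cK$ be the ring of sequences with $\omega<\infty$, modulo those with $\omega=-\infty$. It is an algebraically closed field, as one sees term by term, and $\exp\omega$ is a non-archimedean absolute value on it. Let $\cO\subset\cK$ consist of the classes of $p/q$, where $p,q$ are integer sequences and $\omega(q)=0$. Let $\cC\subset\cO$ be given by the further condition $\omega(p)\leq0$. Then $\cC$ is a field, $\cO$ is a $\cC$-algebra, and
\begin{equation}\label{eq:discrete}
\omega=0\text{ on }\cC\setminus\{0\},\qquad\omega\geq0\text{ on }\cO\setminus\{0\}.
\end{equation}
In particular, $\cC$ embeds in the residue field of $\cK$.

We regard arrays indexed by $\Z$ or $\Z^2$ as two-sided formal series, on which Laurent polynomials act by multiplication. We extend $\omega$ to polynomials and arrays by taking the supremum over the coefficients. For a polynomial $P$ in one variable, bold type means $\mathbf P=P(x)P(y)$.

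Taken coefficient by coefficient, our sequence of units gives $\tau\in\cK$, $F\in\cO[[z]]$, $B\in\cC[[z]]$, and $U,V\in\cK[z]$. By Lemma~\ref{lem:identity},
\begin{equation}\label{eq:limit}
\omega(\tau)=0,\qquad\omega(F)\leq1,\qquad\omega\bigl(VF-UB(\tau z)\bigr)\leq1-N.
\end{equation}
The numbers $\omega(\alpha_i)=-\omega(\tau/\overline{\alpha_i})$, for $i<k$, are non-negative with sum $1$. Let $k_1\geq1$ of them be positive. Then
\begin{equation}\label{eq:UV}
\omega(U)=\omega(\lc U)=1,\qquad V[0]=1,\qquad\omega(V)=0,\qquad\omega(\lc V)=-1.
\end{equation}
Let $\widetilde U$ and $\widetilde V$ be the reductions of $U/\lc U$ and $V$ to the residue field. They satisfy
\begin{equation}\label{eq:reductions}
\operatorname{ord}_{z=0}\widetilde U=k_1,\qquad\deg\widetilde V=k-k_1.
\end{equation}
We will show that these properties are inconsistent. The next lemma turns approximate recurrences into exact ones, by the box principle argument of Thue and Pisot (see \cite{Pisot}).

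\begin{lemma}\label{lem:recurrence}
Let $P\in\cK[z]$ with $\omega(P)=0$. There are $0\neq Q\in\cC[z]$ and $\ell\geq0$ such that the following holds for every array $\psi$ over $\cO$ with $\omega(\psi)\leq2$.
\begin{itemize}
\item[(a)] In one variable: if $\omega((P\psi)[i])\leq-1$ for $|i-i_0|\leq\ell$, then $(Q\psi)[i_0]=0$.
\item[(b)] In two variables: if $\omega((\mathbf P\psi)[p])\leq-1$ for $|p-p_0|\leq\ell$, then $(\mathbf Q\psi)[p_0]=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $P=P_0P_1$, where $P_0$ is the monic factor formed by the roots with $\omega=0$. Then $P_1=cz^a(1+E)$, where $\omega(c)=0$ and $E$ is a Laurent polynomial with $\omega(E)<0$. Thus $1/P_1$ can be approximated arbitrarily well by Laurent polynomials. The remainder of each $z^i$ modulo $P_0$ has $\omega\leq0$.

Let $j\geq3$. For each $m$, apply the box principle to the integer polynomials of degree at most $10j\deg P_0$ with coefficients in $[0,H_m^{1/j}]$, and to the $2\deg P_0$ real coordinates of their remainders. We obtain a sequence $Q_j=(Q_{j,m})_m$ of non-zero integer polynomials of bounded degree, with $\omega(Q_j)\leq1/j$, whose remainder modulo $P_0$ has $\omega\leq-3$. Consequently there is a Laurent polynomial $A_j$ over $\cK$ with
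\[\omega(Q_j-A_jP)\leq-3,\qquad\omega(A_j)\leq1/j.\]

Let $G_{j,m}\in\Z[z]$ be a primitive greatest common divisor in $\Q[z]$ of $Q_{3,m},\ldots,Q_{j,m}$. The limit of its degree is non-increasing in $j$, hence constant for $j\geq j_0$, say. Put $Q=(G_{j_0,m})_m$. For each $j$, the polynomial $G_{j_0,m}$ divides $Q_{j,m}$ in $\Z[z]$ for almost all $m$, so $\omega(Q)\leq1/j$. Thus $Q\in\cC[z]$. By B\'ezout's identity and Cramer's rule, $Q$ is a $\cK[z]$-linear combination of $Q_3,\ldots,Q_{j_0}$.

In case (a), $(Q\psi)[i_0]$ is therefore a combination of finitely many entries $(Q_j\psi)[i]$, with $j\leq j_0$ and $|i-i_0|$ bounded. If $\ell$ is large enough, these entries have $\omega<0$. They lie in $\cO$, so they vanish by \eqref{eq:discrete}. In case (b) the same argument applies to the relevant entries of $Q_j(x)Q_{j'}(y)\psi$, which have $\omega\leq\max(\frac23-1,\ \frac13-3+2)<0$.
\end{proof}

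\begin{proposition}\label{prop:algebraic}
The residue of $\tau$ is transcendental over $\cC$.
\end{proposition}
\begin{proof}
Otherwise $\tau=\tau_0(1+\sigma)$, with $\tau_0$ algebraic over $\cC$ and $\omega(\sigma)<0$. Note that $\omega$ vanishes on $\cC(\tau_0)\setminus\{0\}$. Let $r\geq0$ be maximal with $\omega(\sigma^r)>-N$, where $r=0$ if $\sigma=0$. If $r\geq1$, then
\begin{equation}\label{eq:sigma}
-N<\omega(\sigma^r)\leq-Nr/(r+1)<-2.
\end{equation}
Put $\vartheta=z\,d/dz$ and $B_j=\binom\vartheta jB(\tau_0z)$. Expanding $(1+\sigma)^i$ in \eqref{eq:limit} gives
\begin{equation}\label{eq:Taylor}
\omega\Bigl(VF-U\sum_{j\leq r}\sigma^jB_j\Bigr)\leq1-N.
\end{equation}

Fix a basis of $\cC(\tau_0)$ over $\cC$, and call the coordinates of $B_j$ in this basis its \emph{components}; they lie in $\cC[[z]]$. Let $\mathcal A\subset\cC(z)$ be the local ring at infinity, a discrete valuation ring with uniformizer $z^{-1}$. Let $\cL_j\subset\cC((z))$ be the $\mathcal A$-module generated by the components of $B_0,\ldots,B_j$. It is free of finite positive rank. Since $\vartheta\mathcal A\subseteq\mathcal A$, we have $\vartheta\cL_j\subseteq\cL_{j+1}$.

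\textbf{Claim:} There is a non-zero linear form on $\cL_r/z^{-1}\cL_r$ such that either (i) it does not vanish on $\cL_0$, or (ii) $r\geq1$ and it vanishes on $\cL_{r-1}$.

This is clear if $r=0$. If $r\geq1$ and no form satisfies (ii), then $\cL_r=\cL_{r-1}$ by Nakayama's lemma. So $\vartheta$ preserves $\cL_r$, and hence also $z^{-1}\cL_r$. The inclusion $\cL_0\subseteq z^{-1}\cL_r$ would now give $\cL_r\subseteq z^{-1}\cL_r$, which is absurd. This proves the claim.

Lift this form to an $\mathcal A$-linear map $\chi:\cL_r\to\mathcal A$. After multiplying $\chi$ by a unit of $\mathcal A$, we may assume that it sends all components of $B_0,\ldots,B_r$ into $\cC[z^{-1}]$. Define $\chi(B_j)$ component by component, and put
\[\Phi=\sum_{j\leq r}\sigma^j\chi(B_j)\in\cK[z^{-1}].\]
Then $\omega(\Phi[0])=0$ in case (i), and $\omega(\Phi[0])=\omega(\sigma^r)$ in case (ii).

Let $L$ be a large even integer, and extend $\chi$ to a $\cC(z)$-linear map. Consider the finite-dimensional $\cC$-space spanned by the series $z^{-i}g$, where $|i|\leq L$ and $g$ is a component. On this space, the linear form $f\mapsto\chi(f)[0]$ is a finite combination of coefficient functionals, because those separate points. So it equals $f\mapsto(\lambda f)[0]$ for some $\lambda\in\cC[z^{\pm1}]$. In other words, $(\lambda g)[i]=\chi(g)[i]$ for $|i|\leq L$. Multiplying \eqref{eq:Taylor} by $\lambda$, we get
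\[\omega\bigl((V\lambda F-U\Phi)[i]\bigr)\leq1-N\qquad(|i|\leq L-k).\]

Take $Q$ and $\ell$ from Lemma~\ref{lem:recurrence} with $P=V$; they do not depend on $L$. Put $q=\deg Q$ and $\psi=Q\lambda F$. Since $(U\Phi)[i]=0$ for $i>k$, the lemma gives $\psi[i]=0$ for $k+\ell<i\leq L-k-\ell$. Whenever $q\leq i\leq L/2$ and $\psi[i+1]=\cdots=\psi[i+k]=0$, we have
\[\omega\bigl(\lc V\cdot\psi[i]-(QU\Phi)[i+k]\bigr)\leq1-N.\]
For $i>q$ this says $\omega(\psi[i])\leq2-N$, so $\psi[i]=0$. We may thus descend from $i=L/2$ to $i=q$. There $(QU\Phi)[q+k]=\lc Q\cdot\lc U\cdot\Phi[0]$ has $\omega=1+\omega(\Phi[0])>1-N$. Hence
\[\omega(\psi[q])=2+\omega(\Phi[0]).\]
The right side is $2$ in case (i), and is finite and negative in case (ii) by \eqref{eq:sigma}. But every non-zero coefficient of $\psi$ has $0\leq\omega\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Proposition~\ref{prop:algebraic}, $\tau$ is transcendental over $\cC$, and $\omega$ vanishes on $\cC(\tau)\setminus\{0\}$. We begin with a normalization. Suppose that for some non-constant $R\in\cC[z]$ with $R[0]\neq0$ we have
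\begin{equation}\label{eq:factor}
U=R(\tau z)U_1+E,\qquad\deg E<\deg R,\qquad\omega(E)\leq1-N.
\end{equation}
Replacing $(B,U)$ by $(RB,U_1)$ preserves \eqref{eq:limit}--\eqref{eq:reductions} and $B[0]\neq0$, and it lowers $\deg U$. So we may assume that \eqref{eq:factor} holds for no such $R$.

Apply Proposition~\ref{prop:edge} to $B$ over $\cC$, obtaining $\mu$.

\textbf{Claim:} There are arrays $\psi$ over $\cO$ and $\phi$ over $\cC$, indexed by $\Z^2$, and $\zeta\in\cK$ with $\omega(\zeta)=0$, such that $\phi[0]\neq0$, $\phi[p]=0$ whenever $\mu\cdot p>0$, and
\begin{equation}\label{eq:two}
\omega(\psi)\leq2,\qquad\omega(\mathbf V\psi-\mathbf U\phi')\leq2-N,\qquad\text{where }\phi'=\zeta\phi(\tau x,\tau y).
\end{equation}

For a given $L$, take $\lambda$ from Proposition~\ref{prop:edge}. By \eqref{eq:limit}, the choices
\[\psi=\lambda F(x)F(y),\qquad\phi=\lambda B(x)B(y),\qquad\zeta=\tau^{-\deg\lambda}\]
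satisfy all the conditions, except that the vanishing is known only for $|p|\leq L$. To remove this restriction we diagonalize. Fix representatives of $\tau$, $U$, and $V$. Scale $\lambda$ by an element of $\cC$ so that the finitely many entries involved in the conditions for $|p|\leq L$ are represented by integer sequences. For almost all $m$, the $m$-th terms satisfy these finitely many conditions, in the sense that the vanishing and non-vanishing hold exactly and the estimates hold up to a factor $H_m^{1/L}$. Let $L(m)$ be the largest $L\leq m$ for which this is so. Then $\lim L(m)=\infty$. Using the data for $L(m)$ at the index $m$ proves the claim.

Take $Q$ from Lemma~\ref{lem:recurrence} with $P=V$. Since $(\mathbf U\phi')[p]=0$ when $\mu\cdot p$ is large, part (b) shows that the same is true of $(\mathbf Q\psi)[p]$. Rename $\mathbf Q\psi$ as $\psi$, and put $W=QU$. Then
\begin{equation}\label{eq:twoW}
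\omega(\mathbf V\psi-\mathbf W\phi')\leq2-N,\qquad\deg_\mu\psi<\infty,
\end{equation}
where $\deg_\mu$ denotes the supremum of $\mu\cdot p$ over the support.

\textbf{Case 1:} $\mu_1\mu_2\neq0$. Then for any $P\neq0$, the value $\deg_\mu\mathbf P$ is attained at exactly one point, which we call the vertex of $\mathbf P$.

Let $v$ be the vertex of $\mathbf V$. By \eqref{eq:UV}, $\omega(\mathbf V[v])\geq-2$. If $\psi[p]\neq0$ and $\mu\cdot p>\deg_\mu\psi-\min(|\mu_1|,|\mu_2|)$, then $(\mathbf V\psi)[p+v]=\mathbf V[v]\psi[p]$. This has $\omega\geq-2>2-N$, so $(\mathbf W\phi')[p+v]\neq0$. It follows that
\[\deg_\mu\psi+\deg_\mu\mathbf V\leq\deg_\mu\mathbf W.\]
Next, divide \eqref{eq:twoW} by $(\lc U)^2$ and reduce to the residue field. We get $\widetilde{\mathbf V}\widetilde\psi=\widetilde{\mathbf W}\widetilde{\phi'}$, where $\widetilde W=Q\widetilde U$ and $\widetilde\psi$ is the reduction of $\psi/(\lc U)^2$. The right side is non-zero at the vertex of $\widetilde{\mathbf W}$. Hence
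\[\deg_\mu\widetilde{\mathbf W}\leq\deg_\mu\psi+\deg_\mu\widetilde{\mathbf V}.\]
Combining the two inequalities with \eqref{eq:UV} and \eqref{eq:reductions}, we find
\begin{align*}
k_1\sum_{i=1}^2\max(\mu_i,0)&=\deg_\mu\mathbf V-\deg_\mu\widetilde{\mathbf V}\\
&\leq\deg_\mu\mathbf W-\deg_\mu\widetilde{\mathbf W}\leq k_1\sum_{i=1}^2\max(-\mu_i,0).
\end{align*}
This contradicts $\mu_1+\mu_2>0$.

\textbf{Case 2:} $\mu_1\mu_2=0$. By symmetry and scaling, assume $\mu=(1,0)$. Write $\psi=\sum x^i\psi_i(y)$ and $\phi=\sum_{i\leq0}x^i\phi_i(y)$, so that $\phi_0\neq0$. Put $i_0=\deg W-k$. If $i>i_0$ is the largest index with $\psi_i\neq0$, then the coefficient of $x^{i+k}$ in \eqref{eq:twoW} gives $\omega(V\psi_i)\leq3-N<-1$. So $Q\psi_i=0$ by Lemma~\ref{lem:recurrence}(a). Repeating this, we see that multiplying \eqref{eq:twoW} by a suitable power of $Q(y)$ kills every $\psi_i$ with $i>i_0$. We then take the coefficient of $x^{i_0+k}$ and divide by $\zeta\lc W$. The result is a relation in one variable,
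\begin{equation}\label{eq:column}
\omega(cV\psi^*-Q_1U\phi^*)\leq1-N,\qquad\phi^*=\phi_0(\tau y),
\end{equation}
where $\omega(c)=-2$, $0\neq Q_1\in\cC[y]$, and $\psi^*$ is an array over $\cO$ with $\omega(\psi^*)\leq2$.

The first term in \eqref{eq:column} has $\omega\leq0$. Dividing by $\lc U$ and reducing, we see that $\phi_0$ is annihilated by a non-zero polynomial over the residue field. Since $\phi_0$ has entries in $\cC$, it is also annihilated by a non-zero $R\in\cC[y]$. Choose $R$ of least degree; then $R$ is non-constant and $R[0]\neq0$.

Multiplying \eqref{eq:column} by $R(\tau y)$ gives $\omega(R(\tau y)V\psi^*)\leq3-N$. By Lemma~\ref{lem:recurrence}(a), $Q_2\psi^*=0$ for some non-zero $Q_2\in\cC[y]$. Hence $\omega(Q_1Q_2U\phi^*)\leq1-N$. As $\tau$ is transcendental over $\cC$, the polynomials $Q_1Q_2$ and $R(\tau y)$ are coprime in $\cC(\tau)[y]$. B\'ezout's identity now gives $\omega(U\phi^*)\leq1-N$.

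Let $E$ be the remainder of $U$ modulo $R(\tau y)$, so that $E\phi^*=U\phi^*$. The arrays $y^l\phi^*$ with $0\leq l<\deg R$ have entries in $\cC(\tau)$, and they are linearly independent by the choice of $R$. By Cramer's rule, $\omega(E)\leq1-N$. Thus \eqref{eq:factor} holds, contrary to our normalization.

Both cases are impossible, and the theorem follows.
\end{proof}

\end{document}
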